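\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{corollary}[teo]{Corollary}
\newtheorem{proposition}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[teo]{Example}

\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\res}{\big\downarrow}
\newcommand{\ind}{\big\uparrow}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cO}{\mathcal{O}}

\title[Sylow Restrictions for Symmetric Groups]{Sylow Restrictions of Irreducible Representations of Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that almost every simple module of $\fS_n$ in characteristic $p$ has a free summand on restriction to a Sylow $p$-subgroup. Our sufficient condition is a linear bound on the first row of the labelling partition, and the constant is within a factor $4$ of best possible for every $p$. We also show that every ordinary irreducible character of $\fS_n$ is determined by its restriction to a Sylow $2$-subgroup. Finally, we prove two cases of the Giannelli--Navarro conjecture on linear constituents, for all finite groups and all primes, without the classification of finite simple groups.
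\end{abstract}

\maketitle

\section{Introduction}

The McKay conjecture has drawn attention to the way irreducible representations restrict to Sylow subgroups. Let $P_n$ be a Sylow $p$-subgroup of $\fS_n$. For $p=2$, Giannelli \cite{G17} proved that every irreducible character of $\fS_n$ has a linear constituent on $P_n$. He also proved an observation of Alperin: when $n$ is a power of $2$, an odd-degree character has just one such constituent, and is determined by it. Three questions arise. How much of the representation theory of $P_n$ appears in the restriction? How much does the restriction remember? What remains true for an arbitrary finite group?

The first question has been studied extensively in characteristic zero. For odd primes we refer to Giannelli and Law \cite{GL1,GL2,GL3}. For $p=2$, Law and Okitani \cite{LO} showed that almost every irreducible character contains the trivial character of $P_n$; see also \cite{GuL,V}. Here we answer it for almost all simple modules in characteristic $p$, where neither the dimensions nor the branching multiplicities are known in general.

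Let $F$ be an algebraically closed field of characteristic $p$, and let $D^\lambda$ be the simple $F\fS_n$-module labelled by the $p$-regular partition $\lambda$. Put
$$M_p=2p\ \text{ if $p$ is odd},\qquad M_2=8.$$
Our main result is as follows.

\begin{teo}\label{thmA}
Let $\lambda$ be a $p$-regular partition of $n$ with $\lambda_1\leq n/M_p$.
\begin{enumerate}
\item[(i)] The regular module $FP_n$ is a direct summand of $D^\lambda\res_{P_n}$.
\item[(ii)] The projective cover of $D^\lambda$ is a direct summand of the Sylow permutation module $F\ind_{P_n}^{\fS_n}$.
\end{enumerate}
For fixed $p$, the proportion of $p$-regular partitions of $n$ that fail the hypothesis is at most $e^{-c\sqrt n}$ for large $n$, where $c>0$ depends only on $p$.
\end{teo}

The constant $1/M_p$ cannot be replaced by any number larger than $1/(p-1)$ when $p$ is odd, or larger than $1/2$ when $p=2$ (Example \ref{ex:sharp}). The theorem also gives information on ordinary characters (Corollary \ref{cor:ordinary}).

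The Sylow permutation module was the starting point of Alperin's weight conjecture \cite{Al}, and for symmetric groups it has recently been considered in \cite{DGG,KL}. For a simple group of Lie type in its defining characteristic, its only indecomposable projective summand is the Steinberg module. Theorem \ref{thmA} shows that symmetric groups are at the opposite extreme. The key input is Suprunenko's theorem \cite{Su} on the weights of simple modules for general linear groups.

\medskip

For $p=2$ the second question has a complete answer. Write $t_j$ for a product of $j$ disjoint transpositions.

\begin{teo}\label{thmB}
Let $\chi,\psi\in\Irr(\fS_n)$. Suppose that $\chi(t_j)/\chi(1)=\psi(t_j)/\psi(1)$ for all $j\leq n/2$ with $j<2\sqrt n$. Then $\chi=\psi$.

In particular, distinct irreducible characters of $\fS_n$ have non-proportional restrictions to a Sylow $2$-subgroup, and even to a suitable elementary abelian $2$-subgroup of order less than $4\sqrt n$.
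\end{teo}

Kramer showed that $\chi$ is determined by its values on cycles. For this, and for the analogous problem for elements of order prime to a given integer, see \cite{W,McD}. Our proof uses the Farahat--Higman algebra. There is a different route to the statement without the bound on $j$: the values on involutions give the coefficients of a Wronskian of Hermite polynomials \cite{BDS}, and the associated Schr\"odinger operator determines the partition (compare \cite{FHV}). We have not found the consequence for Sylow subgroups recorded.

\medskip

On the third question, Giannelli and Navarro \cite{GN} conjectured the following. If $P$ is a Sylow $p$-subgroup of a finite group $G$, and $\chi\in\Irr(G)$ has degree divisible by $p$, then $\chi\res_P$ has either no linear constituent or at least $p$ distinct ones. They proved it for symmetric groups and for $p$-solvable groups; see also \cite{G18,RS}. In Section \ref{sec:more} we prove the following.

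\begin{teo}\label{thmC}
Let $G$ be a finite group, let $P$ be a Sylow $p$-subgroup of $G$, let $N=N_G(P)$ and let $\chi\in\Irr(G)$.
\begin{enumerate}
\item[(i)] If $\chi\neq 1_G$ is a constituent of $1_N\ind^G$, then $\chi\res_P$ contains $1_R\ind^P$ for some maximal subgroup $R$ of $P$. Moreover,
$$\sum_{\mu}\langle\chi\res_P,\mu\rangle\ \geq\ (p-1)\,\langle\chi\res_N,1_N\rangle,$$
where $\mu$ runs over the linear characters of $P$ of order $p$.
\item[(ii)] If $\chi\res_P$ has exactly $k\geq1$ distinct linear constituents, then
$$\chi(1)_p\leq |P'|\cdot p^{(k-1)/(p-1)}.$$
\end{enumerate}
\end{teo}

The conjecture therefore holds for every constituent of the permutation character on the set of Sylow $p$-subgroups, and for every $\chi$ with $\chi(1)_p>|P'|$. The second case covers all groups with abelian Sylow $p$-subgroups.

We do not prove the conjecture in full. Nor do we classify all the simple modules that satisfy the conclusion of Theorem \ref{thmA}.

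\section{Preliminaries}

Our references are \cite{James,JK} for symmetric groups and \cite{Green} for Schur algebras.

\subsection{Projective modules}
Let $G$ be a finite group. We write $\Pi_G(A)$ for the projective cover of a simple $FG$-module $A$, and $F$ for the trivial module. For $H\leq G$ let $\widehat H\in FG$ be the sum of the elements of $H$. Recall that $\Pi_G(A)$ is injective, with socle isomorphic to $A$. The next lemma is standard; for (iii) compare \cite{R}.

\begin{lemma}\label{lem:proj}
Let $H\leq G$ and let $V$ be an $FG$-module.
\begin{enumerate}
\item[(i)] If $\widehat HV\neq0$, then $\Pi_H(F)$ is a summand of $V\res_H$. If $H$ is a $p$-group, this summand is $FH$.
\item[(ii)] Let $A$ be a simple $FH$-module. Then $\Pi_H(A)$ is a summand of $\Pi_G(F)\res_H$ if and only if $F$ is a composition factor of $A\ind^G$.
\item[(iii)] If $V$ is simple and $\widehat HV\neq0$, then $\Pi_G(V)$ is a summand of $F\ind_H^G$.
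\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (iii), choose $v\in V$ with $\widehat Hv\neq 0$.

(i) Realize $\Pi_H(F)$ as a left ideal of $FH$. Its socle is spanned by $\widehat H$. The map $a\mapsto av$ is non-zero on this socle, so it embeds the injective module $\Pi_H(F)$ in $V\res_H$.

(ii) The module $\Pi_G(F)\res_H$ is projective, and
$$\Hom_H(\Pi_G(F),A)\cong\Hom_G(\Pi_G(F),A\ind^G).$$

(iii) Lift the map $FG\to V$, $a\mapsto av$, to a map $FG\to\Pi_G(V)$. The image of the submodule $FG\widehat H\cong F\ind_H^G$ maps onto $V$, so it is the whole of $\Pi_G(V)$. This surjection splits.
\end{proof}

The following lemma produces free summands.

\begin{lemma}\label{lem:translates}
Let $K\leq G$, let $P$ be a $p$-subgroup of $N_G(K)$, and put $Q=P\cap K$. Let $V$ be an $FG$-module such that $V\res_K$ has a submodule $U\cong\Pi_K(A)$. If the stabilizer in $P$ of the isomorphism class of $A$ is $Q$, then $\widehat PV\neq0$.
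\end{lemma}

\begin{proof}
Let $T$ be a left transversal for $Q$ in $P$. The $FK$-submodules $xU$, for $x\in T$, have pairwise non-isomorphic simple socles. Every simple submodule of the external direct sum $\bigoplus_{x\in T}xU$ is therefore one of these socles, and so the natural map from this sum to $V$ is injective. Since $U$ is free over $Q$, there is $u\in U$ with $\widehat Qu\neq0$. Then $\widehat Pu=\sum_{x\in T}x\widehat Qu\neq0$.
\end{proof}

\subsection{Partitions and modules of symmetric groups}
For a partition $\lambda$ of $n$ we denote by $\lambda'$ its conjugate, by $S^\lambda$ the Specht module, by $\chi^\lambda$ the ordinary irreducible character and by $\fS_\lambda$ a Young subgroup. The dominance order is written $\unlhd$.

Let $L(\mu)$ be the simple polynomial $GL_n(F)$-module of highest weight $\mu$, and let $L(\mu)_\nu$ be its $\nu$-weight space. If $\lambda$ is $p$-regular, then $\lambda'$ is $p$-restricted, and the weight space $L(\lambda')_{(1^n)}$ is isomorphic to $D^\lambda\otimes\sgn$ as an $F\fS_n$-module \cite[Section 6.4]{Green}. We use two further results.

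\begin{teo}[Suprunenko \cite{Su}]\label{thm:Su}
Let $\mu$ and $\nu$ be partitions of $n$, with $\mu$ $p$-restricted. Then $L(\mu)_\nu\neq0$ if and only if $\nu\unlhd\mu$.
\end{teo}

\begin{teo}[{James \cite[Theorem 24.4]{James}}]\label{thm:James}
Over $F$, the module $S^\mu$ has a trivial submodule if and only if $\mu_i\equiv-1\pmod{p^{z_i}}$ for all $i$, where $z_i\geq 0$ is least such that $\mu_{i+1}<p^{z_i}$.
\end{teo}

\subsection{Sylow $p$-subgroups of $\fS_n$}
We have $P_{p^{j+1}}=P_{p^j}\wr C_p$. In general $P_n$ is the direct product of the groups it induces on its orbits, each of the form $P_{p^j}$. If $m$ is a power of $p$ and $n=km+r$ with $0\leq r<m$, then
\begin{equation}\label{eq:sylow}
P_n=(P_m\wr P_k)\times P_r.
\end{equation}
We recall a well-known fact on regular orbits.

\begin{lemma}\label{lem:colour}
Let $d=2$ if $p$ is odd, and $d=3$ if $p=2$. There is a colouring of $\{1,\ldots,k\}$ with $d$ colours whose stabilizer in $P_k$ is trivial.
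\end{lemma}

\begin{proof}
It suffices to treat $k=p^j$. Let $a_j$ be the number of regular orbits of $P_{p^j}$ on colourings, so that $a_0=d$. A non-constant sequence of $p$ regular orbits of $P_{p^j}$, taken up to rotation, gives a regular orbit of $P_{p^{j+1}}$. Hence $a_{j+1}\geq(a_j^p-a_j)/p$. As $(d^p-d)/p\geq d$, induction gives $a_j\geq d$ for all $j$.
\end{proof}

\section{Free summands}

The proof of Theorem \ref{thmA} has two steps. We first find a projective summand of the restriction to a Young subgroup with small parts. Inside it we then find a summand with no symmetry under the top group of \eqref{eq:sylow}. The first step rests on a known description of weight spaces, whose proof we include.

\begin{lemma}\label{lem:rank}
Let $\lambda$ be a $p$-regular partition of $n$ and let $\nu$ be a partition of $n$. The rank of $\widehat{\fS_\nu}$ on $D^\lambda\otimes\sgn$ equals $\dim L(\lambda')_\nu$.
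\end{lemma}

\begin{proof}
Put $L=L(\lambda')$ and $\omega=(1^n)$. View the Schur algebra $\mathcal S=S(n,n)$ as the endomorphism algebra of the direct sum of the Young permutation modules $M^\alpha$, with weight idempotents $\xi_\alpha$. Then $\xi_\omega\mathcal S\xi_\omega\cong F\fS_n$.

Let $a:M^\omega\to M^\nu$ be the natural surjection, and let $b:M^\nu\to M^\omega$ send a coset to the sum of its elements. Then $ba=\widehat{\fS_\nu}$, and $b$ is the image of $a$ under the transpose anti-automorphism of $\mathcal S$. As $M^\omega$ is projective and $a$ is onto, $\xi_\nu\mathcal S\xi_\omega=a\,\xi_\omega\mathcal S\xi_\omega$.

Since $L$ is simple and $L_\omega\neq0$, we have $L=\mathcal SL_\omega$. It follows that $a:L_\omega\to L_\nu$ is onto. The module $L$ has a non-degenerate contravariant form for which distinct weight spaces are orthogonal. The adjoint map $b:L_\nu\to L_\omega$ is therefore injective, and $ba$ has rank $\dim L_\nu$.
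\end{proof}

\begin{proposition}\label{prop:young}
Let $\lambda$ be a $p$-regular partition of $n$ with $\lambda_1\leq n/M$, and let $\nu$ be a partition of $n$ with $\nu_1\leq M$. Then the restriction of $D^\lambda\otimes\sgn$ to $\fS_\nu$ has a summand isomorphic to
$$\Pi_{\fS_{\nu_1}}(F)\boxtimes\Pi_{\fS_{\nu_2}}(F)\boxtimes\cdots.$$
\end{proposition}

\begin{proof}
The partition $\lambda'$ has $\lambda_1$ parts. For $j\leq\lambda_1$, the sum of its first $j$ parts is at least $jn/\lambda_1\geq jM$. Thus $\nu\unlhd\lambda'$. Now apply Theorem \ref{thm:Su}, Lemma \ref{lem:rank} and Lemma \ref{lem:proj}(i).
\end{proof}

For the second step we need some variety in the restriction of $\Pi_{\fS_{M_p}}(F)$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(i)] Let $p$ be odd. There are simple $F\fS_p$-modules $A$ and $B$, with $A\not\cong F$, such that both
$$\Pi_{\fS_p}(F)\boxtimes\Pi_{\fS_p}(F)\qquad\text{and}\qquad \Pi_{\fS_p}(A)\boxtimes\Pi_{\fS_p}(B)$$
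are summands of $\Pi_{\fS_{2p}}(F)\res_{\fS_p\times\fS_p}$.
\item[(ii)] Let $p=2$ and $W=\fS_4\wr C_2\leq\fS_8$. Then $\Pi_{\fS_8}(F)\res_W$ has three pairwise non-isomorphic indecomposable summands $U_1,U_2,U_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first summand exists by Lemma \ref{lem:proj}(ii). Let $\kappa=(p-1,p-1,2)$ and $\alpha=(p-2,1,1)$. By Theorem \ref{thm:James}, $F$ is a composition factor of $S^\kappa$. Since $\alpha$ is contained in $\kappa$, the character $\chi^\kappa$ is a constituent of $(\chi^\alpha\times\chi^\beta)\ind^{\fS_{2p}}$ for some partition $\beta$ of $p$. Hence $F$ is a composition factor of $(A\boxtimes B)\ind^{\fS_{2p}}$ for some composition factors $A$ of $S^\alpha$ and $B$ of $S^\beta$.

The module $\Pi_{\fS_p}(F)$ is the natural permutation module, with character $\chi^{(p)}+\chi^{(p-1,1)}$. So $S^\alpha$ has no trivial composition factor, and $A\not\cong F$. Lemma \ref{lem:proj}(ii) gives the second summand.

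(ii) Let $E=S^{(2,2)}$ be the $2$-dimensional simple $F\fS_4$-module, and let $\kappa=(3,3,1,1)$. By Theorem \ref{thm:James}, $F$ is a composition factor of $S^\kappa$. The skew diagram $\kappa/(2,2)$ consists of two disconnected columns of length $2$. By the Littlewood--Richardson rule, $\chi^\kappa$ occurs in the characters induced from $\chi^{(2,2)}\times\chi^{(1^4)}$ and from $\chi^{(2,2)}\times\chi^{(2,2)}$. Therefore $F$ is a composition factor of $X\ind^{\fS_8}$ for each of
$$X=F\boxtimes F,\qquad X=E\boxtimes F,\qquad X=E\boxtimes E.$$
For each $X$, some composition factor $Y$ of $X\ind^W$ then has $F$ as a composition factor of $Y\ind^{\fS_8}$. The restriction of $Y$ to $\fS_4\times\fS_4$ involves only $W$-conjugates of $X$. No two of the three modules $X$ are conjugate, so the three modules $Y$ are pairwise non-isomorphic. By Lemma \ref{lem:proj}(ii), their projective covers are the required summands.
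\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $V=D^\lambda\otimes\sgn$ and $P=P_n$. The module $\sgn$ is trivial on $P$. By Lemma \ref{lem:proj}(i) and (iii), both assertions follow once we show that $\widehat PV\neq0$.

\smallskip

\textbf{(1)} Suppose that $p=2$. Write $n=8k+r$ with $0\leq r<8$, so that $P=(P_8\wr P_k)\times P_r$ with $P_8\leq W$. The subgroup $K=W^k\times P_r$ is normalized by $P$, and $P/(P\cap K)\cong P_k$.

By Proposition \ref{prop:young}, the restriction of $V$ to $\fS_8^k\times\fS_r$ has the summand
$$\Pi_{\fS_8}(F)\boxtimes\cdots\boxtimes\Pi_{\fS_8}(F)\boxtimes\Pi_{\fS_r}(F).$$
By Lemma \ref{lem:colour}, there is a map $c:\{1,\ldots,k\}\to\{1,2,3\}$ with trivial stabilizer in $P_k$. By Lemma \ref{lem:local}(ii), $V\res_K$ has the indecomposable projective summand
$$U_{c(1)}\boxtimes\cdots\boxtimes U_{c(k)}\boxtimes FP_r.$$
The group $P$ acts on the isomorphism classes of such products by permuting the first $k$ factors through $P_k$. The stabilizer of our summand, and hence of its socle, is thus $P\cap K$. Lemma \ref{lem:translates} gives $\widehat PV\neq0$.

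\smallskip

\textbf{(2)} Suppose that $p$ is odd. Write $n=kp+r$ with $0\leq r<p$, so that $P=C_p\wr P_k$. Let $K=\fS_p^k$, and number the $k$ sets of size $p$ on which its factors act by $1,\ldots,k$.

By Lemma \ref{lem:colour}, some subset $X\subseteq\{1,\ldots,k\}$ has trivial stabilizer in $P_k$. For an orbit $O$ of $P_k$, replacing $X\cap O$ by $O\setminus X$ does not change the stabilizer. It does change the parity of $|X|$, since $|O|$ is odd. We may therefore arrange that $|X|$ is even. Alternatively, by passing to the complement of $X$, we may arrange that $|X|\leq k/2$.

Let $A$ and $B$ be as in Lemma \ref{lem:local}(i). We split $\{1,\ldots,k\}$ into pairs as follows.
\begin{itemize}
\item If $B\not\cong F$, take $|X|$ even and pair the elements of $X$ with each other.
\item If $B\cong F$, take $|X|\leq k/2$ and pair each element of $X$ with an element outside $X$.
\end{itemize}
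In both cases, pair the remaining elements arbitrarily, leaving one unpaired if $k$ is odd.

Merging the two sets in each pair gives a Young subgroup that contains $K$ and has parts $2p$, $p$ and $1$. Apply Proposition \ref{prop:young} to it, and then restrict to $K$. For each pair that meets $X$, choose the summand $\Pi_{\fS_p}(A)\boxtimes\Pi_{\fS_p}(B)$, with $A$ placed at an element of $X$. For every other pair choose $\Pi_{\fS_p}(F)\boxtimes\Pi_{\fS_p}(F)$. We obtain a summand
$$\Pi_K(A_1\boxtimes\cdots\boxtimes A_k)$$
of $V\res_K$, where $A_i\not\cong F$ exactly when $i\in X$. An element of $P$ that stabilizes $A_1\boxtimes\cdots\boxtimes A_k$ stabilizes $X$, and so lies in $K$. Again Lemma \ref{lem:translates} gives $\widehat PV\neq0$.

\smallskip

It remains to prove the last statement. Let $r_p(n)$ be the number of $p$-regular partitions of $n$. By \cite{Ha}, $\log r_p(n)\sim C\sqrt n$ for a constant $C=C(p)>0$. Deleting the first row shows that the number of those with $\lambda_1>n/M_p$ is at most
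$$\sum_{m<n(1-1/M_p)}r_p(m)\leq\exp\Big(\big(C\sqrt{1-1/M_p}+o(1)\big)\sqrt n\Big).\qedhere$$
\end{proof}

\begin{example}\label{ex:sharp}
For odd $p$, the sign module is labelled by the partition of $n$ into $p-1$ parts that are as equal as possible. Its first row has length $\lceil n/(p-1)\rceil$, and it has no free summand once $n\geq p$.

For $p=2$, suppose that $\lambda_1>\lceil n/2\rceil$, and let $\nu$ be the partition of $n$ with $\lfloor n/2\rfloor$ parts equal to $2$. Then $\nu$ has fewer parts than $\lambda'$, so $L(\lambda')_\nu=0$. By Lemma \ref{lem:rank}, $\widehat{\fS_\nu}$ annihilates $D^\lambda$. As $\fS_\nu$ is conjugate to a subgroup of $P_n$, there is no free summand.
\end{example}

\begin{corollary}\label{cor:ordinary}
Let $\lambda$ be any partition of $n$ such that
$$\lambda_1+\frac{\lambda'_1-1}{p-1}\leq \frac n{M_p}.$$
Then $\chi^\lambda\res_{P_n}$ contains the regular character of $P_n$.
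\end{corollary}

\begin{proof}
Let $\mu$ be the $p$-regularization of $\lambda$. Then $D^\mu$ is a composition factor of $S^\lambda$ \cite[Section 6.3]{JK}. The node $(1,\mu_1)$ lies on the same ladder as some node $(i,j)$ of $\lambda$. Hence $\mu_1=j+(i-1)/(p-1)\leq n/M_p$.

By Theorem \ref{thmA}, there is a vector $u$ in the integral Specht lattice such that $\widehat{P_n}u$ is non-zero modulo $p$. The map $a\mapsto au$ on $\mathbb ZP_n$ is then injective modulo $p$, and so it is injective.
\end{proof}

Alperin \cite{Al} showed that the Green correspondents of the weights of a group are summands of its Sylow permutation module. For $\fS_n$ they account for at most about half of the isomorphism classes of indecomposable summands.

\begin{corollary}
For fixed $p$, the algebra $\mathrm{End}_{F\fS_n}(F\ind_{P_n}^{\fS_n})$ has at least $(2-o(1))\,r_p(n)$ isomorphism classes of simple modules.
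\end{corollary}

\begin{proof}
By \cite{AF}, $\fS_n$ has $r_p(n)$ classes of weights, and their Green correspondents are pairwise non-isomorphic. Such a correspondent is projective only if it is a simple projective module. These are counted by the $p$-cores of size $n$, whose number is bounded by a polynomial in $n$. This gives $(1-o(1))r_p(n)$ non-projective summands. Theorem \ref{thmA} gives $(1-o(1))r_p(n)$ projective ones.
\end{proof}

\section{Recovering a character from its restriction}

In this section we prove Theorem \ref{thmB}. For a partition $\lambda$ of $n$, let
$$c_i(\lambda)=\sum_{(a,b)\in[\lambda]}(b-a)^i.$$
Let $\omega_j(\lambda)$ be the scalar by which the class sum of $t_j$ acts on $S^\lambda$ in characteristic zero, with $\omega_j(\lambda)=0$ if $2j>n$. Writing $(x)_m=x(x-1)\cdots(x-m+1)$, for $2j\leq n$ we have
$$\omega_j(\lambda)=\frac{(n)_{2j}}{2^j\,j!}\cdot\frac{\chi^\lambda(t_j)}{\chi^\lambda(1)}.$$

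We need the expression of class sums as symmetric functions of the Jucys--Murphy elements \cite{FH,Mu,CGS}. Give the variable $x_i$ weight $i$. There is a polynomial $\Phi_j(y;x_1,\ldots,x_j)$ with rational coefficients, of weight at most $j$ in the $x_i$, whose terms of weight $j$ do not involve $y$, such that
\begin{equation}\label{eq:FH}
\omega_j(\lambda)=\Phi_j\big(n;c_1(\lambda),\ldots,c_j(\lambda)\big)
\end{equation}
for all $n$ and all partitions $\lambda$ of $n$. In particular $\Phi_j-\gamma_jx_j$ does not involve $x_j$, for some constant $\gamma_j$.

\begin{lemma}\label{lem:gamma}
For $j\geq1$ we have $\gamma_j=(-1)^{j-1}(2j-1)!/(j!)^2$. In particular $\gamma_j\neq0$.
\end{lemma}

\begin{proof}
Take $n>2j$ and $\lambda=(n-r,1^r)$ with $0\leq r<n$. Then $\chi^\lambda$ is the $r$-th exterior power of $\chi^{(n-1,1)}$. So $\chi^\lambda(1)=\binom{n-1}r$, and $\chi^\lambda(t_j)$ is the coefficient of $z^r$ in $(1-z)^j(1+z)^{n-j-1}$. This gives
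\begin{equation}\label{eq:hook}
\omega_j(\lambda)=\frac{n\,(n-j-1)_{j-1}}{2^j\,j!}\sum_{s=0}^j(-1)^s\binom js(r)_s\,(n-1-r)_{j-s}.
\end{equation}
On the other hand, $c_i(\lambda)=\sum_{u=0}^{n-1}(u-r)^i$ is a polynomial in $n$ and $r$ that is divisible by $n$. Its coefficient of $n^1$ is a polynomial in $r$ with leading term $(-r)^i$.

Thus \eqref{eq:FH} and \eqref{eq:hook} give an identity of polynomials in $n$ and $r$, and we compare the coefficients of $nr^j$. In \eqref{eq:FH} only the term $\gamma_jx_j$ contributes, and it gives $(-1)^j\gamma_j$. In \eqref{eq:hook} the coefficient of $r^j$ in the sum is $(-2)^j$, so we get $(-1)^j(-j-1)_{j-1}/j!$. The formula follows.
\end{proof}

\begin{lemma}\label{lem:contents}
Let $\lambda$ and $\mu$ be partitions of $n$. If $c_i(\lambda)=c_i(\mu)$ for $1\leq i\leq 2\lfloor\sqrt n\rfloor-1$, then $\lambda=\mu$.
\end{lemma}

\begin{proof}
Let $d(\lambda)\leq\lfloor\sqrt n\rfloor$ be the number of diagonal nodes of $\lambda$, and put
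\begin{align*}
\mathcal A(\lambda)&=\{\lambda_a-a+\tfrac12:\ 1\leq a\leq d(\lambda)\},\\
\mathcal B(\lambda)&=\{-\lambda'_a+a-\tfrac12:\ 1\leq a\leq d(\lambda)\}.
\end{align*}
Telescoping along the diagonal hooks gives
$$\sum_{x\in\mathcal A(\lambda)}x^i-\sum_{x\in\mathcal B(\lambda)}x^i=\sum_{(a,b)\in[\lambda]}\Big((b-a+\tfrac12)^i-(b-a-\tfrac12)^i\Big).$$
The right-hand side is a fixed linear combination of $n,c_1(\lambda),\ldots,c_{i-1}(\lambda)$. Hence the sets $\mathcal A(\lambda)\cup\mathcal B(\mu)$ and $\mathcal A(\mu)\cup\mathcal B(\lambda)$ have the same $i$-th power sums for $1\leq i\leq2\lfloor\sqrt n\rfloor$.

Each of these sets has $d(\lambda)+d(\mu)\leq2\lfloor\sqrt n\rfloor$ elements, so they are equal by Newton's identities. Separating positive from negative elements shows that $\lambda$ and $\mu$ have the same Frobenius coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
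We may assume that $n\geq2$. Write $\chi=\chi^\lambda$ and $\psi=\chi^\mu$, and put $J=2\lfloor\sqrt n\rfloor-1$. For $j\leq J$ we have $\omega_j(\lambda)=\omega_j(\mu)$: this is the hypothesis if $2j\leq n$, and otherwise both sides vanish. By \eqref{eq:FH}, Lemma \ref{lem:gamma} and induction on $j$, we get $c_j(\lambda)=c_j(\mu)$ for all $j\leq J$. Lemma \ref{lem:contents} gives $\lambda=\mu$.

Now put $m=\min\{J,\lfloor n/2\rfloor\}$, and choose $s$ with $2^{s-1}\leq m<2^s$. Consider the $s$ positive integers
$$2^i\quad(0\leq i\leq s-2),\qquad m-2^{s-1}+1.$$
They add up to $m$, and their subsets have every sum from $0$ to $m$. Choose $s$ involutions with disjoint supports and with these numbers of transpositions. They generate an elementary abelian group of order $2^s\leq2m<4\sqrt n$, which contains a conjugate of $t_j$ for every $j\leq m$. This group lies in a Sylow $2$-subgroup, and the second statement follows.
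\end{proof}

\begin{example}
The theorem is special to symmetric groups and to the prime $2$. For odd $p$, the characters $\chi$ and $\chi\cdot\sgn$ agree on $P_n$. The characters $\chi^{(5,1)}$ and $\chi^{(3,3)}$ restrict to distinct irreducible characters of the alternating group of degree $6$, and these agree on its Sylow $2$-subgroup. Infinite families of such pairs are given in \cite{McD}.
\end{example}

\section{More on linear constituents}\label{sec:more}

Let $G$, $P$, $N$ and $\chi$ be as in Theorem \ref{thmC}. Let $\cO$ be the ring of integers of a finite extension of $\mathbb Q_p$ that contains the $|G|$-th roots of unity. Let $\pi$ be a uniformizer, and let $v$ be the valuation with $v(p)=1$. Fix an $\cO G$-lattice $L$ affording $\chi$.

For $H\leq K\leq G$ we write $L^H$ for the fixed points of $H$, and $\Tr_H^K:L^H\to L^K$ for the relative trace. Part (i) is a transfer argument. Part (ii) uses the trace property of irreducible lattices studied by Kn\"orr \cite{Kn}.

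\begin{proof}[Proof of Theorem \ref{thmC}]
(i) Since $\chi\neq1_G$, we have $L^G=0$. For $w\in L^N$, the Mackey formula gives
$$0=\Tr_P^G(w)=|N:P|\,w+\sum_g\Tr_{P\cap gPg^{-1}}^P(gw),$$
where $g$ runs over representatives of the double cosets of $P$ that lie outside $N$. Each subgroup $P\cap gPg^{-1}$ in the sum is proper in $P$, and $|N:P|$ is a unit in $\cO$. Hence
\begin{equation}\label{eq:transfer}
L^N\subseteq\sum_R\Tr_R^P(L^R),
\end{equation}
where $R$ runs over the maximal subgroups of $P$.

Let $a_R$ be the dimension of the image of $\Tr_R^P(L^R)$ in $L/\pi L$. Choose $a_R$ elements of $L^R$ whose traces are linearly independent modulo $\pi L$. They define an $\cO P$-homomorphism $\cO[P/R]^{a_R}\to L$. Its reduction modulo $\pi$ is injective on the socle, so the homomorphism is injective. Thus $\chi\res_P$ contains $a_R$ copies of $1_R\ind^P$.

The sublattice $L^N$ is pure, so its image in $L/\pi L$ has dimension $\langle\chi\res_N,1_N\rangle$. By \eqref{eq:transfer},
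$$\sum_Ra_R\geq\langle\chi\res_N,1_N\rangle>0.$$
The non-trivial constituents of $1_R\ind^P$ are the $p-1$ linear characters with kernel $R$. Both assertions follow.

\smallskip

(ii) Let $\lambda,\mu_1,\ldots,\mu_{k-1}$ be the distinct linear constituents of $\chi\res_P$, and let $e_\lambda$ be the projection onto the $\lambda$-isotypic component. Choose $x_i\in P$ with $\lambda(x_i)\neq\mu_i(x_i)$. The element
$$\Big(\sum_{y\in P'}y\Big)\prod_{i=1}^{k-1}\big(x_i-\mu_i(x_i)\big)\in\cO P$$
annihilates every constituent of $\chi\res_P$ other than $\lambda$. It therefore acts as $c\,e_\lambda$, where
$$c=|P'|\prod_{i=1}^{k-1}\big(\lambda(x_i)-\mu_i(x_i)\big).$$
In particular $c\,e_\lambda L\subseteq L$. The difference of two distinct $p$-power roots of unity has valuation at most $1/(p-1)$, so
$$v(c)\leq v(|P'|)+\frac{k-1}{p-1}.$$

Let $\varepsilon$ be an $\cO$-linear idempotent of rank one on the free $\cO$-module $e_\lambda L$. As $P$ acts on $e_\lambda L$ by scalars, $\alpha=c\,\varepsilon e_\lambda$ is an $\cO P$-endomorphism of $L$, and its trace is $c$. The sum of the conjugates $g\alpha g^{-1}$, over the cosets $gP$ in $G$, is an $\cO G$-endomorphism of $L$. By Schur's lemma it is a scalar in $\cO$, and taking traces shows that this scalar is $|G:P|\,c/\chi(1)$. Hence $v(\chi(1))\leq v(c)$, as required.
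\end{proof}

\end{document}
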